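\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Define}[Thm]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{quest}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}

\title{Topology and degree of\\ singular real algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a universal factor, the least degree of a real plane algebraic curve of given topological type, with arbitrary singularities. For heavily singular types we obtain an asymptotic equivalent: the genus formula is the only obstruction to first order. A $2$-adic property of chord diagrams shows that a curve with $c$ edges may need degree of order $2^{c/2}$, and this is the worst case.

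\paragraph{Keywords:} Real algebraic curve, Hilbert's sixteenth problem, chord diagram, $\delta$-invariant, blow-up, planar graph.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Ghys and Simon \cite{Gh,GS} found which patterns of real branches occur at a singular point of a plane curve. Simon \cite{Si} showed that in the projective plane these local conditions are the only ones, and bounded the number of connected types of degree $d$. His realization theorem uses Nash--Tognoli approximation and gives no information on the degree.

To ask which types occur in which degree is Hilbert's sixteenth problem for singular curves. We first study the cost of one singular point. We then combine these local costs with one invariant of the underlying graph. This gives the least degree up to a universal factor for every type, and up to a factor $1+o(1)$ for heavily singular types.

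Throughout, $C$ denotes an absolute constant, which may change from line to line.

\subsection*{Combinatorics and cost of a singular point}

The real branches of a germ cut a small circle in pairs of points, and so define a \emph{chord diagram}. The diagrams arising this way are called \emph{analytic}. The \emph{interlace graph} has one vertex per chord and one edge per pair of crossing chords.

For an analytic diagram $D$, let $\delta(D)$ be the least $\delta$-invariant of a reduced singular germ with diagram $D$. Thus $\delta(D)=1$ for an isolated point, a cusp or a crossing, and $n$ pairwise crossing chords cost $\binom n2$. Other diagrams cost far more.

\begin{main}\label{A}
Let $D$ be an analytic diagram with $n\geq1$ chords.
\begin{enumerate}
\item In every germ with diagram $D$, two branches at finite distance $k\geq1$ in the interlace graph have intersection multiplicity divisible by $2^{k-1}$.
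\item If the interlace graph is connected, of diameter $\Delta$, then $2^{\Delta-1}\leq\delta(D)\leq Cn^32^{\Delta}$.
\item In all cases $\delta(D)\leq C2^n$.
\end{enumerate}
\end{main}

In particular the \emph{chain} $D_n$, whose interlace graph is a path with $n$ vertices, has $\delta(D_n)\asymp2^n$.

\subsection*{Global topology and degree of algebraic curves}

A \emph{combinatorial curve} is a nonempty finite graph $\Gamma\subset\R\PP^2$ in which the $2n_v$ rays at each vertex $v$ are paired by an analytic diagram $D(v)$. It may be disconnected, and may contain isolated vertices and circles without vertices. A reduced real algebraic curve with real points defines one, whose vertices are the real singular points. We write $d(\Gamma)$ for the least degree of a curve which gives $\Gamma$, with its diagrams, up to a homeomorphism of $\R\PP^2$. Put
\[
\delta=\sum_v\delta(D(v)),\qquad \delta_{\max}=\max_v\delta(D(v)),
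\]
both being zero if there is no vertex.

The remaining invariant ignores the diagrams. The \emph{length} of a path avoiding the vertices is the number of times it crosses $\Gamma$. This defines a distance between faces. Let $\sigma$ be the least length of a one-sided loop, and set
\begin{gather*}
\Lambda=\max\bigl\{h\sqrt{N-1}\ :\ \text{there are $N$ faces at mutual distances}\geq h\bigr\},\\
\lambda=\max\Bigl(\Lambda,\ \sigma,\ \sqrt{\textstyle\sum_v(n_v+1)^2}\Bigr).
\end{gather*}

\begin{main}\label{B}
Every combinatorial curve satisfies
\[
\max\bigl(\sqrt{2\delta},\ \lambda/12\bigr)\ \leq\ d(\Gamma)\ \leq\ \sqrt{2\delta}+C\bigl(\lambda+\sqrt{\delta_{\max}}\bigr).
\]
The upper bound is achieved by an irreducible curve whose complex singular points are just the vertices, and whose branches there are all real, except at isolated vertices.
\end{main}

\begin{maincor}\label{Cc}
\begin{enumerate}
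\item For all combinatorial curves, $d(\Gamma)\asymp\sqrt\delta+\lambda$ with universal constants.
\item Along any sequence with $\lambda^2+\delta_{\max}=o(\delta)$, we have $d(\Gamma)\sim\sqrt{2\delta}$.
\item The maximum of $d(\Gamma)$ over connected curves with $c$ edges is of order $2^{c/2}$.
\end{enumerate}
\end{maincor}

For example, take $s$ vertices carrying the chain $D_n$ and join their rays into any connected curve. If $s\to\infty$ and $sn^2=o(2^n)$, the least degree is asymptotic to $\sqrt{2s\,\delta(D_n)}$, however the rays are joined. The last sentence of Theorem~\ref{B} also answers, for the projective plane, the question on conjugate branches in \cite[\S4.2]{Si}.

\paragraph{Earlier work.}
Greuel, Lossen and Shustin \cite{GLS,Sh} realize any list of singularities in degree $O(\sqrt\delta)$; see \cite{GrS} for a survey, including the real case. They prescribe the singular points but not the real curve joining them. Orevkov and Kharlamov \cite{OK} showed that smooth curves of degree $d$ have $\exp\Theta(d^2)$ isotopy types. The classical methods we borrow are credited where they are used.

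\section{Preliminary notions}

\subsection{Local topology: diagrams and infinitely near points}

\paragraph{Analytic diagrams.}
We use two facts from \cite{Gh,GS}, also recalled in \cite[\S1.1]{Si}. A diagram is analytic exactly when its interlace graph is distance-hereditary, which means that induced paths are geodesics. Moreover, a nonempty analytic diagram, written as a cyclic word, contains one of the following \emph{patterns}: an isolated chord $aa$, a fork $aba$, or twins $ab\dots ab$ or $ab\dots ba$. We then call the chord $a$ \emph{removable}. Its \emph{parent} is $b$, or, for an isolated chord, the chord of a neighbouring letter.

\paragraph{Blow-ups.}
We refer to \cite{Ca} for this paragraph. Let $\pi$ be a sequence of blow-ups of points $p$, starting with the origin $o$. Let $E_p$ be the total transform of the exceptional curve of $p$. For a vector $\nu=(\nu_p)$ put $E_\nu=\sum\nu_pE_p$, so that $E_\nu\cdot E_\mu=-\langle\nu,\mu\rangle$. We write $\|\nu\|$ for the Euclidean norm. The relative canonical divisor is $K_\pi=\sum E_p$.

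A germ $g$ has a vector of multiplicities $m(g)$, and $E_{m(g)}$ is the exceptional part of its pull-back. If $\pi$ resolves $g$, then $2\delta(g)=\sum m_p(m_p-1)$. The coefficient of an exceptional component $E$ in $E_p$ is $m_p(\gamma)$, where $\gamma$ is a \emph{curvette} of $E$, that is, a branch whose strict transform is transverse to $E$ at a general point.

A point other than $o$ is \emph{free} if it lies on one exceptional curve, and a \emph{satellite} if it lies on two. On a branch of multiplicity $m_o$, the satellites form at most $\log_2m_o$ groups of consecutive points, and their multiplicities add up to $m_o-1$.

For an integral exceptional divisor $E$, let $\I(E)$ be the ideal of functions whose pull-back has divisor at least $E$. If $\pi$ is an embedded resolution of $g$, then adding to $g$ an element of $\I(E_{m(g)}+E_o)$ does not move the points where the strict transform crosses the exceptional divisor, and the crossings stay transverse. So it does not change the diagram.

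\subsection{Interpolation in general position}

Fix finitely many sequences $\pi_v$ of blow-ups of real points. Choose $R\geq1$ so large that vector fields of order $>R$ at the origin lift to fields vanishing on the exceptional divisors. A \emph{position} is a family $\phi=(\phi_v)$ of polynomial maps $\C^2\to\C^2$ of degree at most $R$, locally invertible at the origin, with distinct points $p_v=\phi_v(0)$. It transports the $\pi_v$ to a blow-up $\pi\colon X\to\PP^2$.

A position is \emph{very general} if it avoids a suitable countable union of proper algebraic subsets. Such positions are dense among the real ones.

\begin{Prop}\label{interp}
Let $\phi$ be very general. Let $\nu\neq0$ be a nonnegative rational combination of multiplicity vectors of germs, and let $a\geq\max(2,\|\nu\|+\|\nu\|_\infty)$ be an integer. Let $\I$ be an ideal sheaf on $\PP^2$ containing $\I(\lfloor E_\nu\rfloor-K_\pi)$. Then forms of degree $a$ surject onto $\OO/\I$, and $\I(a-1)$ is globally generated.
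\end{Prop}

\begin{proof}
\emph{1/ Curves through the points.} We claim that an irreducible curve $f=0$, of degree $e$ and multiplicities $\mu$, satisfies
\begin{equation}\label{xu}
\|\mu\|^2\leq e(e+1).
\end{equation}
We adapt the differentiation argument of Ein--Lazarsfeld and Xu \cite{EL,Xu}. The positions admitting such a curve form a constructible set, which is dense because $\phi$ is very general. As \eqref{xu} involves only $e$ and $\mu$, we may thus assume that $f$ depends holomorphically on $\phi$.

Choose $v$ with $f(p_v)=0$; if there is none, then $\mu=0$. Let $J$ be the ideal $\I(E_\mu)$ in the source of $\phi_v$. For a germ $\psi$ with values in $\C^2$, put $L(\psi)=(df\circ\phi_v)\cdot\psi$. By the choice of $R$, we have $L(\psi)\in J$ when $\psi$ has order $>R$. On the other hand, for some constant $\psi$ the multiplicity of $L(\psi)$ is too small for it to lie in $J$. Take a monomial vector $\psi$ of maximal degree with $L(\psi)\notin J$.

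Let $\dot f$ be the derivative of $f$ along $\phi_v+t\psi$, the other maps being fixed. Then $\dot f$ lies in $\I(E_\mu)$ at the other points, and $\dot f\circ\phi_v+L(\psi)\in J$. Hence $\dot f$ is not proportional to $f$. By maximality of $\psi$, the product of $\dot f$ with the equation of a general line through $p_v$ lies in $\I(E_\mu)$ everywhere. It has degree $e+1$ and is prime to $f$, so B\'ezout's theorem gives \eqref{xu}.

\emph{2/ Vanishing.} Put $M=\|\nu\|_\infty$. Since $\sum\mu_p\leq\|\mu\|^2$, we get
\[
\langle\nu,\mu\rangle/e\leq\min\bigl(\|\nu\|(1+\tfrac1{2e}),\ M(e+1)\bigr)\leq\|\nu\|+M,
\]
where the last step distinguishes $eM\geq\|\nu\|$ from $eM\leq\|\nu\|$. Also $-E_\nu$ is nonnegative on exceptional curves. So, with $H$ the class of a line, $aH-E_\nu$ is nef and big.

The Kawamata--Viehweg theorem \cite{La} gives $H^1(K_X+\lceil aH-E_\nu\rceil)=0$. Pushing forward, and then enlarging the ideal, we obtain $H^1(\I(a-3))=0$. Both assertions follow by Castelnuovo--Mumford regularity.
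\end{proof}

With one blow-up at each point and $\nu_v=m_v+1$, this gives a statement about fat points.

\begin{Cor}\label{fat}
Let $Z=\sum m_vp_v$, with general points $p_v$ and $m_v\geq1$. If $a\geq4\|m\|$, then $Z$ imposes independent conditions in degree $a$, and $\I_Z(a-1)$ is globally generated.
\end{Cor}

\section{Combinatorics: chord diagrams and their cost}

\subsection{Distances and \texorpdfstring{$2$}{2}-adic valuations}

Write $(a\cdot b)$ for the intersection multiplicity of two branches. A reduced equation of a real branch $b$ changes sign on a small circle exactly at the two ends of $b$. Along a parametrization of $a$, it vanishes to order $(a\cdot b)$. Hence \emph{two chords cross exactly when $(a\cdot b)$ is odd}.

P\l oski \cite{Pl} proved that $m_o(a)m_o(b)/(a\cdot b)$ is an ultrametric on branches; see also \cite{GGP}. Among four branches, the two closest are therefore equidistant from each of the others. So two of the three products
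\begin{equation}\label{four}
(a\cdot b)(c\cdot d),\qquad(a\cdot c)(b\cdot d),\qquad(a\cdot d)(b\cdot c)
\end{equation}
are equal.

\begin{proof}[Proof of Theorem~\ref{A}(1)]
Let $a_0,\dots,a_k$ be a geodesic of the interlace graph, and let $v_{ij}$ be the $2$-adic valuation of $(a_i\cdot a_j)$. Then $v_{i,i+1}=0$, and $v_{ij}\geq1$ for $j\geq i+2$.

For $j\geq i+3$, apply \eqref{four} to $a_i,a_{i+1},a_{j-1},a_j$. The first product is odd and the other two are even, so these two are equal. Hence
\[
v_{ij}+v_{i+1,j-1}=v_{i,j-1}+v_{i+1,j}.
\]
By induction on $j-i$, we get $v_{ij}=\sum_{i<l<j}v_{l-1,l+1}\geq j-i-1$.
\end{proof}

The $\delta$-invariant of a germ is at least $(a\cdot b)$, so the lower bound in Theorem~\ref{A}(2) follows.

\subsection{Construction of cheap germs}

We follow Ghys's recursive construction \cite{Gh}, choosing the order of the steps with care.

\begin{Lem}\label{protect}
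If $D$ is analytic with at least two chords, and $r$ is one of them, then some chord other than $r$ is removable.
\end{Lem}

\begin{proof}
Two chords alone are twins, so assume there are at least three. At most one of the two arcs bounded by $r$ contains fewer than two letters. Cut the cyclic word inside this arc if it exists, and anywhere otherwise. Concatenate three copies of the resulting word, on disjoint alphabets.

The new interlace graph is a disjoint union of three copies of the old one, so the new diagram is analytic and contains a pattern. Two different copies touch only once, so this pattern lies in one copy and does not straddle the cut. If it is an isolated chord or a fork, its removable chord is not $r$. If it is a pair of twins, both are removable.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{A}]
\emph{1/ Adding a chord.} Take an embedded resolution of a germ with real branches, and put $q_b=\|m(b)\|^2$ for each branch $b$. Then $2\delta\leq(\sum_b\sqrt{q_b})^2$. Near the strict transform of $b$, choose coordinates in which the exceptional divisor is $x=0$ and $b$ is $y=0$. A removable chord $a$ with parent $b$ is obtained by adding one of the branches
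\[
\begin{array}{ll}
y=\pm x\ \text{ or }\ y=\pm x^2&\text{for a twin},\\
x=\pm y^2&\text{for a fork},\\
(x,y)=(\pm t^2,\pm t^2+t^3)&\text{for an isolated chord},
\end{array}
\]
with independent signs. At the points already blown up, $m(a)=m(b)$ for a twin, and $m(a)=2m(b)$ otherwise. A bounded number of further blow-ups resolves the new germ. Hence $q_a\leq q_b+C$ for a twin, and $q_a\leq4q_b+C$ otherwise. The number $q_b$ grows by at most $C$, and the others do not change.

\emph{2/ General diagrams.} Remove a chord, and then, by Lemma~\ref{protect}, a second one which is not the parent of the first. Reversing this process, we build $D$ from at most two chords in at most $n/2$ rounds. Each round adds two chords whose parents were present before it. So the two chords of round $j$ end with $q\leq C4^j+Cn$. Summing square roots gives $\delta(D)\leq C2^n$.

\emph{3/ Connected diagrams.} Let $P$ be a geodesic of length $\Delta$, and $r$ a middle vertex. Take a shortest path to $P$ from a vertex $z\notin P$. Only its last vertex outside $P$ has neighbours on $P$, and these are at most $2$ apart. Continuing from that vertex through an extreme neighbour, we get an induced path to either end of $P$. These two paths have length at most $\Delta$, and one of them passes through $r$ or a neighbour of $r$ on $P$. Hence $\operatorname{dist}(z,r)\leq\Delta/2+3$.

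By Lemma~\ref{protect}, we can build $D$ from a smooth branch representing $r$. Removing a twin or a fork preserves connectedness and distances, so only these steps occur. A fork is one step farther from $r$ than its parent, and a twin is at least as far. Thus $q_a\leq Cn4^{\operatorname{dist}(a,r)}\leq Cn2^\Delta$ for all $a$, which gives the bound.
\end{proof}

\subsection{Resolution of a minimal germ}

For each diagram $D$ we fix a germ with invariant $\delta(D)$. We take $x^2+y^2$ if there is no chord, and $y^2-x^3$ if there is one. With at least two chords, minimality forces all branches to be real. Let $\pi$ be its smallest embedded resolution which blows up the origin.

\begin{Lem}\label{short}
If $D$ has $n$ chords, there is an integer $\ell\leq C(n+1)$ such that $K_\pi\leq\ell E_o$ and $\sum_pm_p\leq\ell m_o$.
\end{Lem}

\begin{proof}
Assume $n\geq2$, and consider the blown-up points on one branch. Call \emph{run} a maximal sequence of consecutive free points lying on the same set of branches. A run other than the last ends when this set shrinks or when a group of satellites begins. Since $m_o\leq C2^{n/2}$ by Theorem~\ref{A}, there are at most $Cn$ runs.

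Suppose a run contains three consecutive points $p,p',p''$. Choose real coordinates at $p$ in which the exceptional divisor is $x=0$, and $y=0$ passes through $p'$ and $p''$. Every branch through $p$ has the form $(x(t),x(t)^2u(t))$ with $u(0)=0$. Replace each of them by $(x(t),u(t))$. This preserves the order of the half-branches on each side of $x=0$, hence the diagram. It also preserves the multiplicities before $p$. It lowers $\delta$ by $\binom{m_p}2+\binom{m_{p'}}2$. But $m_p\geq2$, for otherwise $p$ would not need to be blown up. This contradicts minimality.

So each branch has at most $Cn$ blown-up free points. Adding the satellites, we get $\sum_pm_p(\gamma)\leq\ell m_o(\gamma)$ whenever $\gamma$ is a branch of the germ or a curvette. These two cases give the two inequalities.
\end{proof}

\section{Real curves with ordinary singularities}

In this section we forget the diagrams and realize the underlying graph. We work on the sphere $\R^2\cup\{\infty\}$.

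An \emph{even graph} $G$ is a nonempty finite graph on the sphere whose vertices have positive even valences $2n_v$. Bivalent vertices and circles without vertices are allowed. Its faces are coloured black and white in checkerboard fashion. We write $|G|$ for its number of edges, put $\|G\|^2=\sum n_v^2$, and define $\Lambda(G)$ as in the introduction.

\begin{Define}
An even graph is \emph{free in degree $e$} if, up to a homeomorphism of the sphere, it is the zero set of a real polynomial $f$ of even degree $e$ such that:
\begin{itemize}
\item the highest form of $f$ is definite, and $df\neq0$ on the open edges;
\item at each vertex $p_v$, the lowest form of $f$ is a product of $n_v$ distinct real lines;
\item the scheme $Z=\sum n_vp_v$ imposes independent conditions in degree $e$.
\end{itemize}
\end{Define}

These properties persist for nearby polynomials with the same multiplicities at nearby points. By the last one, \emph{the vertices can be moved independently in small neighbourhoods}. Multiplying by $1+x^2+y^2$ shows that $G$ is also free in degree $e+2$.

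\begin{Thm}\label{free}
Every even graph is free in some degree at most $C\max(\|G\|,\Lambda(G))$.
\end{Thm}

\subsection{Two algebraic operations}

A \emph{splitting} detaches two consecutive rays from a vertex and joins them to each other. At a bivalent vertex, it forgets the vertex. We write $G\succeq G'$ if $G'$ is obtained from $G$ by splittings and isotopy.

\begin{Lem}[Splitting]\label{split}
If $G$ is free in degree $e$ and $G\succeq G'$, then so is $G'$.
\end{Lem}

\begin{proof}
Let $f_n$, with $n\geq2$, be the lowest form at the vertex, and let $u$ point into the sector between the two rays. By Rolle's theorem, $\partial_uf_n$ has one simple zero ray in each sector, except in those containing $\pm u$. By independence, there is a polynomial $g$ of degree at most $e$ with lowest form $g_{n-1}=\pm\partial_uf_n$ at this vertex, and multiplicity at least $n_w$ at every other vertex $w$. Choose the sign so that $f_ng_{n-1}<0$ on the sector of $u$. It is then positive on the opposite sector.

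In polar coordinates, $f+\epsilon g=0$ reads $r\tilde f+\epsilon\tilde g=0$, a smoothing of the normal crossings of $r\tilde f=0$. For small $\epsilon>0$, each incoming ray continues along the adjacent arc of directions where $f_ng_{n-1}<0$. This joins the two chosen rays, and leads each other ray to the vertex. The new scheme is contained in $Z$, so it is still independent.
\end{proof}

Let $kG$ be the graph obtained by replacing each edge with $k$ parallel edges. The next operation is a relative of Wiman's doubling \cite{Wi}. It multiplies the degree by exactly $k$, which allows us to iterate it without loss.

\begin{Lem}[Cabling]\label{cable}
Let $G$ be free in degree $e$, and let $G'$ be a subdivision of $G$ with $12\|G'\|\leq e$. Then $kG'$ is free in degree $ke$ for every $k\geq1$.
\end{Lem}

\begin{proof}
\emph{1/ Subdivision.} Move the vertices to general position. By Corollary~\ref{fat} and Bertini's theorem, we may take $f$ irreducible. The polynomials of degree at most $e$ vanishing on a given arc of the curve are then the constant multiples of $f$. As long as our linear system has another member, the arc thus contains a point imposing a new condition. The total number of conditions is at most $\|G'\|^2$, so we can add the new vertices one by one. Hence $G'$ is free in degree $e$. Move its vertices to general position, and call $Z$ their scheme.

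\emph{2/ Parallel copies.} Let $g_0$ be the sum of the squares of a real basis of $H^0(\I_Z(e/2))$. By Corollary~\ref{fat}, it is positive off the vertices, and its lowest form at $p_v$ is definite of degree $2n_v$. Take a general real $g_1\in H^0(\I_Z(e))$ and put $g=g_0+\epsilon g_1$. Along a ray at $p_v$, we have
\[
g=r^{n_v}\bigl(\epsilon\alpha(r)+r^{n_v}\beta(r)\bigr),\qquad\alpha(0)\neq0,\quad\beta(0)>0.
\]
So for small $\epsilon$ it has at most one further zero on each ray. This zero is simple and tends to $p_v$. There are no other zeros on the real curve.

For $\eta$ much smaller than $\epsilon$, consider $\prod_{i=1}^k(f-i\eta g)$. Its factors define nearby copies of $G'$ which meet only where $f=g=0$, and have distinct tangents there. So it realizes $kG''$, where $G''$ is $G'$ subdivided at the further zeros.

\emph{3/ Independence.} The multiplicities of the vertices near $p_v$ add up to at most $3kn_v$. As $\epsilon\to0$, any limit of their scheme in the Hilbert scheme lies in the fat point $3kn_vp_v$: indeed, every product of $3kn_v$ lines through $p_v$ is a limit of products of lines containing the scheme. By Corollary~\ref{fat}, the scheme $\sum3kn_vp_v$ is independent in degree $ke$. By semicontinuity, so is ours for small $\epsilon$. Finally $kG''\succeq kG'$.
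\end{proof}

\subsection{Combinatorial formulation: carriers}

Here $G$ is connected and has a vertex. A \emph{carrier} of $G$ is a connected graph $H$ on the sphere, together with an isotopic copy of $G$ in a ribbon neighbourhood of $H$, subject to two conditions. In the band of each edge $e$, the copy consists of $w(e)>0$ parallel strands. In the disc of each vertex, it consists of disjoint arcs and at most one star, whose centre is a vertex of $G$; the arcs and the rays of the star end on the bands. For instance, $G$ carries itself with weights $1$.

Let $H_w$ be $H$ with each edge repeated $w(e)$ times. Splitting off outermost arcs one by one shows that $H_w\succeq G$. Moreover, an additional pair of parallel edges between vertices of $H_w$ can be removed by splittings. Join the two edges at one end, and at the other end join one of them to a neighbouring ray. We refer to this as removing \emph{padding}.

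Three operations turn a carrier into another one.

\paragraph{Zipping.} Merge two neighbouring edges along a segment, adding their weights. By zipping together all the rays at a vertex, we turn it into a leaf and create only trivalent vertices.

\paragraph{Pushing.} Call some white faces of $H$ \emph{roots}, where a face has the colour of the face of $G$ containing it. Suppose that every face is within $t$ crossings of a root. For each other face, choose an edge leading one step closer. Starting with the farthest faces, push the strands of the chosen edge across the face, lay them along the rest of its boundary, and delete the edge.

The result is a connected subgraph with one face per root. Each side of a remaining edge has received the strands of at most $t$ edges, and a side facing a root has received none. All faces are now white, so \emph{all weights are even}.

\paragraph{Folding.} Consider a rooted plane tree with $N$ vertices and valences at most $3$. It can be drawn in a horizontal strip, with monotone edges and vertices at distinct abscissas, so that vertical lines meet at most $\log_2N+1$ edges. Indeed, draw the path which always enters the larger subtree. Each side tree has at most $N/2$ vertices; draw it by induction, on its own side, before the next vertex of the path.

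In the same way, trees of size at most $N$ hanging at distinct vertices of a path can be laid along it. Collapsing the strip to a path gives a carrier in which the largest weight is multiplied by at most $\log_2N+2$.

\begin{Lem}\label{base}
The graph $G$ is free in some degree.
\end{Lem}

\begin{proof}
Zip every vertex to a leaf, push with a single root, and fold the resulting tree. Now $G$ is carried by a path with even weights. Closing the path and padding, we get $kP\succeq G$ for a subdivided circle $P$ and a large even $k$. A circle is free in every positive even degree, so Lemmas~\ref{cable} and~\ref{split} apply.
\end{proof}

\subsection{Reduction from one scale to the next}

A \emph{net} $T$ for $G$ is a nonempty finite family of simple arcs and circles, transverse to $G$ and avoiding its vertices. Two members meet only at an endpoint of one of them, and all endpoints lie in white faces. Each circle surrounds a single vertex, with initial segments of its rays and nothing else of $G\cup T$. Such a vertex is \emph{circled}. Let $b$ be the number of members plus the number of points of $G\cap T$. Below, $C_k$ denotes constants depending only on $k$.

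\begin{Lem}[Reduction]\label{reduce}
There is an absolute constant $B$ such that the following holds for all large even $k$, with $s=B\log k$. Suppose that every face of $G$ is within distance $6s$ of $T$, and that uncircled vertices have valence at most $6s$. Then there are a connected even graph $G^+$, for which $T$ is again a net, and a subdivision $G'$ of $G^+$ such that:
\begin{enumerate}
\item $kG'\succeq G$, and $G'$ has at most $C(|G|+b)$ vertices;
\item $|G^+|\leq C|G|/k^3+C_kb$;
\item a member of $T$ crossing $G$ in $\ell$ points crosses $G^+$ in at most $\ell/k+s$ points;
\item every face of $G^+$ is within distance $s$ of $T$, and uncircled vertices have valence at most $6$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $t=6s$. The net stays fixed throughout.

\emph{1/ Zipping along the net.} Along each member, starting in a white face, divide the crossings into consecutive blocks of $2k$. The last block may be shorter, but is still even. In a thin rectangle along each block, zip the strands into a single edge, using a balanced binary tree on each side. The first mergers join the two strands bounding each black interval. For a circle, use a tree on the outer side only, and let the zipped edges run to the vertex. Call \emph{heavy} the merged edges so created. They have even weight at most $2k$, and white faces on both sides.

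Zip each uncircled vertex to a leaf. We get a carrier $H_1$ with at most $C(|G|+b)$ vertices. Edges which are not heavy are called \emph{light}. They have weight at most $t$, and their ends have valence at most $3$.

Draw the binary trees so that a perpendicular to the block meets each level at most once. An arc ending on a block arrives along such a perpendicular. Therefore a member which crossed $G$ in $\ell$ points crosses $H_1$ in at most $\lceil\ell/2k\rceil+C\log k$ points.

\emph{2/ Pushing.} Take as roots the white faces of $H_1$ which meet $T$ or border a heavy edge. There are at most $C_kb$ of them, each within $C\log k$ crossings of $T$. Every face is within $t+1$ crossings of a root. Indeed, a path towards $T$ eventually enters a root, or a black face which ends at a first merger and so is adjacent to a root.

Pushing gives a carrier $H_2\subset H_1$ with even weights and at most $C_kb$ faces. The heavy edges are unchanged, and the light weights are at most $t+2t(t+1)\leq5t^2$.

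\emph{3/ Cutting into small trees.} Let $N$ be the number of vertices of $H_2$, and fix a spanning tree. Let $Y$ be a nonempty set of vertices formed as follows. Include the ends of heavy edges and of edges outside the tree. Add at most $N/k^3$ vertices which cut the tree into parts of size at most $k^3$. Finally add the branch points of the subtree spanned by these vertices, which at most doubles their number. Then $|Y|\leq2N/k^3+C_kb$.

The graph $H_2$ is now a union of \emph{pieces}. A piece is an edge between vertices of $Y$, or a tree of size at most $k^3$ attached to $Y$ by one or two edges. Apart from the heavy edges, there are at most $3|Y|$ pieces. The \emph{spine} of a piece is the path between its two attachments, or its single attaching edge. Fold each light piece onto its spine. The resulting weights are even and at most
\[
5t^2(3\log_2k+2)\leq k,
\]
since $k$ is large.

\emph{4/ The new graph.} Let $H^+\subset H_2$ be the graph whose edges are the spines, and put $G^+=2H^+$, with the thin digons black. To obtain $G'$, place the inner vertices of each folded piece on one of the two copies of its spine. In $kG'$, each heavy edge has $2k$ strands, and each edge of a folded piece has $k$. The other copy of a light spine is padding, as are all surplus strands. This proves (1), and the count of pieces gives (2).

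Since $H^+\subset H_1$, the last estimate of step 1 gives (3). Every face of $H^+$ contains a root, which gives (4). The constants used for these two items do not depend on $t$, so they fix $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
\emph{1/ Preparation.} Put a vertex on each circle which has none. Connect $G$ by repeatedly pinching together two edges of different components across a face. This does not cut that face, so $\Lambda(G)$ is unchanged. There are at most $\Lambda(G)^2+1$ faces, so we add $O(\Lambda(G)^2)$ vertices, and splittings remove them again. We may thus assume $G$ connected, with a vertex.

Put $\rho=\max(\|G\|,\Lambda(G))$. Fix a large even $k$, and let $L$ be the least integer with $k^L>\rho$.

\emph{2/ Nested nets.} We construct nets $T_L\subset\dots\subset T_0$ such that every white face is at distance less than $k^j$ from $T_j$. Let $T_L$ be a short arc in a white face.

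Given $T_{j+1}$, take a maximal family of white faces at mutual distances at least $k^j$, and a point in each, outside the existing circles. Take also a white corner at each vertex with $k^j<n_v\leq k^{j+1}$. Join these points and corners to white points of $T_{j+1}$ by disjoint arcs, drawn in parallel along a forest of shortest paths. These arcs have length at most $k^{j+1}$, since a path reaching $T_{j+1}$ in a black face needs only one more crossing. Then circle the chosen vertices, and erase the parts of the arcs inside the circles.

The added members have \emph{level} $j$. There are at most $4\rho^2/k^{2j}$ of them, each of length at most $2k^{j+1}$.

\emph{3/ Going up.} Put $G_0=G$. Obtain $G_{j+1}$ and its subdivision $G'_{j+1}$ by applying Lemma~\ref{reduce} to $G_j$ and $T_j$. The hypotheses hold for $j=0$. By item (3), a member of level $i\geq j$ crosses $G_{j+1}$ at most $2k^{i-j}+2s$ times. So a vertex whose circle has level $j$ now has valence at most $2s+2$. From any face, we reach $T_j$ and then follow at most two members of level $j$ to $T_{j+1}$. This takes at most $s+2(2s+2)\leq6s$ crossings. Hence the hypotheses hold again.

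Summing over the levels $i\geq j$ gives $b\leq C_k\rho^2/k^{2j}$ at step $j$. Since $|G_0|\leq\rho^2$, and the factor $C/k^3$ in item (2) is at most $1/(2k^2)$, induction gives $|G_j|\leq C_k\rho^2/k^{2j}$. The at most $\rho^2/k^{2j}$ vertices circled by $T_j$ have valence at most $2n_v/k^{j+1}+2s$ in $G_{j+1}$. With items (1) and (4), this yields
\[
\|G'_{j+1}\|\leq C_k\,\rho/k^j\leq C_k\,k^{L-j}.
\]

\emph{4/ Coming down.} The graph $G_L$ has a bounded number of edges, so it belongs to a fixed finite list. By Lemma~\ref{base}, it is free in a degree $e_*$ independent of $G$. Enlarge $e_*$ so that $e_*k^{L-j-1}\geq12\|G'_{j+1}\|$ for all $j$. Lemmas~\ref{cable} and~\ref{split} show, by descending induction, that $G_j$ is free in degree $e_*k^{L-j}$. For $j=0$ this is at most $e_*k\rho$.
\end{proof}

\subsection{Return to the projective plane}

\begin{Cor}\label{wires}
For every combinatorial curve $\Gamma$ there is a real form $W$ of degree at most $C\lambda$ with the following properties. Apart from at most one isolated point, its zero set is the image, under a homeomorphism of $\R\PP^2$, of $\Gamma$ without its isolated vertices. It is regular on the edges, and has an ordinary $n_v$-fold point with real branches at each vertex. These points can be moved independently in small neighbourhoods.
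\end{Cor}

\begin{proof}
Discard the isolated vertices; if nothing is left, take $W=1$. As in \cite[\S4.3]{Si}, contract a simple one-sided loop, here one of length $\sigma$. We get an even graph $G$ on the sphere with a new vertex $o$ of valence $2\sigma$. If $\sigma=0$, then $o$ is just a point of a face. Clearly $\|G\|\leq2\lambda$.

Take $N\geq2$ faces of $G$ at mutual distances at least $h$. Passing near $o$ shows that $h\leq2\Lambda+\sigma\leq3\lambda$. Those at distance at least $h/3$ from all faces at $o$ are $2h/3$ apart in $\Gamma$, so they number at most $1+9\lambda^2/4h^2$. The others have nearest corners at $o$ which are $h/3$ apart in the cyclic order, so they number at most $1+6\sigma/h$. Hence $\Lambda(G)\leq C\lambda$.

Let $f=\sum_{i=\sigma}^ef_i$, split into homogeneous parts, be given by Theorem~\ref{free} with $o$ at the origin. Put
\[
W=\sum_if_i(x,y)\,z^{i-\sigma}(x^2+y^2)^{e-i}.
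\]
This is the transform of $f$ by inversion at $o$, which opens $o$ into the line $z=0$ and so undoes the contraction. The point $\infty$ gives the extra isolated zero $(0:0:1)$.
\end{proof}

\section{Real algebraic curves}

\subsection{Lower bound for the degree}

We use Arnold's inequalities \cite{Ar}, in the form recorded in \cite{Vi}, through the following consequence. A nonsingular real curve of degree $2m$ has at most $m^2$ \emph{nonempty} ovals, that is, ovals enclosing another oval. This is about half the dimension of the space of forms. We exploit the gap with the Borsuk--Ulam theorem, whose use on spaces of polynomials is familiar from \cite{Gu}.

\begin{Lem}\label{connect}
If $m\geq2\sqrt N$, any $N$ points of $\R\PP^2$ lie in one connected component of the zero set of a nonzero form of degree $2m$.
\end{Lem}

\begin{proof}
Call the points $p_1,\dots,p_N$. Disjoint two-sided simple loops which separate $p_i$ from $\{p_1,\dots,p_{i-1}\}$ are linearly ordered, starting from $p_i$. For a form $P$ of degree $2m$ and $i\geq2$, let $t_i(P)$ be the largest size of such a family on which $P$ has no zero and alternates in sign. Each $t_i$ is lower semicontinuous. Put $t=\sum t_i$.

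We claim that $t\leq m^2+3N$. By semicontinuity we may assume $P$ nonsingular. Two consecutive loops are separated by an oval. This gives $t_i-1$ ovals, all nonempty except perhaps the first and the last. Such an oval determines $i$, as the first index which it separates from $p_1$. So $\sum(t_i-3)\leq m^2$.

Let $S$ be the unit sphere in the space of forms vanishing at all the points. This space has dimension greater than $2m^2-N\geq m^2+3N$. Suppose that $t>0$ on $S$. On each set $S_r=\{t=r\}$, all the $t_i$ are locally constant. For $P\in S_r$, take the first $i$ with $t_i>0$, and the sign of $P$ on the first loop of a largest family. This sign is well defined: two first loops of opposite signs would be disjoint, and the earlier one would extend the other family. It is odd and locally constant on $S_r$.

Let $A_r\subset S_r$ be the set where the sign is positive. For nonempty $S_r$, the function $\operatorname{dist}(P,A_r)-\operatorname{dist}(P,-A_r)$ is odd and continuous on $S$, and has no zero on $S_r$. So we have at most $m^2+3N$ odd functions without a common zero, contrary to the Borsuk--Ulam theorem.

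Hence $t(P)=0$ for some $P\in S$. Suppose $p_1,\dots,p_{i-1}$ lie in one component of $P=0$ and $p_i$ does not. Then a boundary circle of a small regular neighbourhood of that component shows $t_i\geq1$. So all the points lie in one component.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{B}]
Let a reduced curve of degree $d$ realize $\Gamma$. The genus formula gives $2\delta\leq d(d-1)$. Since $\delta(D(v))\geq\max(1,\binom{n_v}2)$, we have $\sum(n_v+1)^2\leq9\delta$. A general line gives $\sigma\leq d$.

Take points in $N\geq2$ faces at mutual distances at least $h$. Lemma~\ref{connect} joins them by a reduced curve of degree at most $6\sqrt N$. A small projective transformation makes it transverse to ours, and keeps the points in their faces. It contains a tree through the points. A walk around this tree has length at least $Nh$, and meets each intersection point twice. By B\'ezout's theorem, $Nh\leq12d\sqrt N$. Thus $\lambda\leq12d$.
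\end{proof}

\subsection{Realization of combinatorial curves}

We first construct a curve which has the required singularities and almost no other real points. It accounts for the term $\sqrt{2\delta}$. We then attach it to the curve of Corollary~\ref{wires} by smoothing nodes, in the spirit of Brusotti \cite{Br}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{B}]
\emph{1/ Choice of positions.} Take $W$ from Corollary~\ref{wires}. If $\Gamma$ has no vertex, a general perturbation of $W$ which removes its isolated zero is enough. Otherwise, mark points for the isolated vertices in the appropriate faces, and choose an affine chart containing all vertices.

Let $g_v$ be the minimal germ for $D(v)$, with the resolution and the integer $\ell_v$ of Lemma~\ref{short}. Since the vertices can be moved, we may assume that they are the points $p_v$ of a very general real position $\phi$. Choose the orientation of $\phi_v$ so that the diagram of $g_v\circ\phi_v^{-1}$ agrees with $D(v)$ up to rotation.

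Let $m$ be the vector of all multiplicities of all the $g_v$. Let $\kappa$ be the vector equal to $\ell_v+1$ at $p_v$ and zero elsewhere, and let $M=\sum_vE_{p_v}$. Put
\[
\I=\I(E_m+M),\qquad\I'=\I(\lfloor E_m/2\rfloor+M),\qquad
a=\bigl\lceil\tfrac12\|m\|+\tfrac12\|m\|_\infty+2\|\kappa\|\bigr\rceil.
\]
Since $M$ contains every exceptional curve, $(\I')^2\subset\I$. By Lemma~\ref{short}, $E_\kappa-K_\pi\geq M$. So Proposition~\ref{interp} applies to $\I'$ in degree $a$, with $\nu=m/2+\kappa$, and to $\I$ in degree $2a$, with $\nu=m+\kappa$.

We have $\|\kappa\|\leq C\lambda$ and $m_{p_v}^2\leq4\delta(D(v))$. Lemma~\ref{short} and the Cauchy--Schwarz inequality give $\|m\|^2=2\delta+\sum m_p\leq2\delta+C\lambda\sqrt\delta$. Therefore
\begin{equation}\label{deg}
2a\leq\sqrt{2\delta}+C\bigl(\lambda+\sqrt{\delta_{\max}}\bigr).
\end{equation}

\emph{2/ Small flowers.} Take a real form $F_0$ of degree $2a$ congruent to $g_v\circ\phi_v^{-1}$ modulo $\I$ at each $p_v$. Let $\Phi$ be the sum of the squares of a real basis of $H^0(\I'(a))$. It lies in $\I$, and its only real zeros are the $p_v$. So $F=F_0+\tau\Phi$ has the required diagrams for every $\tau$.

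Let $u=-F_0/\Phi$. This semialgebraic function has finitely many critical values. Choose small disjoint discs $U_v$ around the $p_v$ in which the sets $\{W=0\}$, $\{F_0=0\}$ and the critical set of $u$ are conical. Take $\tau$ larger than $0$, than all critical values, and than all values of $u$ outside the open discs. Then $\{F=0\}$ lies inside the discs and is regular away from the $p_v$. If $n_v=0$, then $F_0>0$ on the punctured disc and the only zero is $p_v$.

If $n_v>0$, the level $u=\tau$ contains no circle in $U_v\setminus\{p_v\}$. Indeed, a circle around $p_v$ would meet $F_0=0$. Any other circle would enclose a critical point. The component of the critical set through that point reaches $\partial U_v$, so it would meet the circle, although $u<\tau$ on it. Thus $\{F=0\}\cap U_v$ is a \emph{flower}, made of $n_v$ loops based at $p_v$.

\emph{3/ A supply of ovals.} From now on we consider only vertices with $n_v>0$. By Corollary~\ref{fat}, there is a sum of squares $Q$ of degree at most $C\lambda$ which vanishes only at these $p_v$, with definite lowest forms of degree $6n_v$. We may take its degree large enough to prescribe all jets of order less than $6n_v$.

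Add to $Q$ successively smaller multiples of forms with jet $\pm r^{2j}$ at $p_v$ and zero jets at the other vertices, for $j=3n_v-1,\dots,0$. Here $r$ is the distance to $p_v$. A step which reverses the sign of the lowest form creates one arbitrarily small oval around $p_v$, meeting each half-branch of $F$ once. The other steps create nothing.

Use the first $n_v$ steps to create $n_v$ ovals, inside a disc $U'_v\subset U_v$ in which $\{F=0\}$ is conical. Then replace $W$ by a very small general perturbation which removes its isolated zero. It no longer vanishes at any $p_v$. In $U_v$ it consists of $n_v$ arcs, each entering the innermost oval. The flower, the ovals and these arcs form a connected graph $X_v\subset U_v$. It has $2n_v$ ends on $\partial U_v$, and only nodes besides $p_v$.

\emph{4/ Choice of the smoothings.} Every loop around $p_v$ in $U_v$ crosses $X_v$ at least $2n_v$ times. If it stays in $U'_v$, it crosses all half-branches of $F$. If it stays outside the innermost oval, it crosses both halves of each arc of $W$. Otherwise it crosses each oval twice.

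By planar duality and Menger's theorem, $X_v$ contains $2n_v$ edge-disjoint paths from $p_v$ to $\partial U_v$. Orient them outwards. The remaining edges decompose into cycles, which we also orient. Smooth each node compatibly with the orientations. We get $2n_v$ disjoint arcs from $p_v$ to the boundary, and some closed loops. While a loop remains, connectedness gives a node where it touches another loop or an arc. Changing the smoothing there merges the two. We end with a star joining $p_v$ to the $2n_v$ ends.

The diagram induced on these ends is $D(v)$, up to a rotation by fewer than $2n_v$ places. An additional very small oval around $p_v$, smoothed by turning left from each ray to the next, rotates it by one place. Use the remaining $2n_v$ steps for $Q$ to create as many such ovals as needed. Then perturb $Q$ to a general form. We have now chosen a smoothing of all real nodes of $FWQ$, other than the $p_v$, which turns its zero set into $\Gamma$.

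\emph{5/ Algebraic smoothing.} The forms $F,W,Q$ are pairwise coprime. A complete intersection of degrees $e,e'$ imposes independent conditions in degree $e+e'$. So there is a real form $P_1$ of degree $\deg FW$ with any prescribed values at the real points of $F=W=0$. Now $W$ is a unit at every $p_v$, and forms of degree $2a$ surject onto $\OO/\I$. By subtracting a multiple of $W$, we may thus take $P_1\in\I$. Choose likewise $P_2\in\I$ for the pair $F,Q$, and a form $P_3$ for the pair $W,Q$. Consider
\[
FWQ+\epsilon\,(P_1Q+P_2W+P_3F).
\]
For suitable prescribed values and small $\epsilon>0$, it smooths each node as chosen. Near $p_v$ it is a unit times $F+\epsilon h$ with $h\in\I$, so the real curve and its diagram are unchanged there. Hence it realizes $\Gamma$. Its degree is $d\leq2a+C\lambda$, and \eqref{deg} gives the bound.

Finally add a small general real section of $\I(d)$. Since $\I(d-1)$ is globally generated, Bertini's theorems show that the resulting curve is irreducible, and smooth away from the $p_v$.
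\end{proof}

\subsection{Growth of the degree}

\begin{proof}[Proof of Corollary~\ref{Cc}]
The first two items follow at once from Theorem~\ref{B}.

Let $\Gamma$ be connected with $c=\sum n_v\geq1$ edges. A walk around a spanning tree of the dual graph shows that $N\geq2$ faces at mutual distances at least $h$ satisfy $Nh\leq2c$. A shortest one-sided loop crosses each edge at most once. Hence $\lambda\leq2c$, which also justifies the example in the introduction. By Theorem~\ref{A}, we have $\delta\leq C\sum2^{n_v}\leq C2^c$, so $d(\Gamma)\leq C2^{c/2}$.

Conversely, take one vertex carrying the chain $D_c$, and join its rays in adjacent pairs. This curve has $c$ edges and $\delta\geq2^{c-2}$, so $d(\Gamma)\geq2^{(c-1)/2}$.
\end{proof}

\begin{rem}[What remains inexact]
The constant in front of $\lambda$ is large, so Theorem~\ref{B} does not decide the open cases of Hilbert's problem in small degrees. The number $\delta(D)$ is a minimum over finitely many real resolution trees, but we have no closed formula for it.
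\end{rem}

\begin{quest}
Can the term $\sqrt{\delta_{\max}}$ be removed from Theorem~\ref{B}? In particular, is the least degree of a curve with a single vertex, carrying the chain $D_n$, asymptotic to $\sqrt{2\delta(D_n)}$?
\end{quest}

\end{document}
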